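\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eb}{{\mathfrak e}_b}
\newcommand{\es}{{\mathfrak e}_s}

\title{A short proof of the generalized stability estimates in inverse transport theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Jollivet proved that the albedo operator of the stationary transport equation determines the absorption and scattering coefficients, up to gauge, with H\"older stability when errors on detectors and sources are measured in a Wasserstein distance. Their proof analyzes the kernels of the first $n+2$ orders of scattering in dimension $n$.

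We give a short proof of the same estimates in which no multiple scattering kernel is computed. By duality, all multiple scattering is controlled at once by the time that a ray spends near a plane. The test function that detects single scattering is a difference of two truncated distance functions. Errors on the source are handled by a difference quotient. For exact sources, the scattering coefficient is no longer required to vanish near the boundary.
\end{abstract}

{\bf keywords:} Linear transport; albedo operator; H\"older stability; Wasserstein distance.

\section{Introduction}
\label{sec:intro}

This paper concerns the recovery, from boundary data, of the coefficients $\sigma$ and $k$ in
\begin{equation}\label{eq:transport}
v\cdot\nabla_x u+\sigma(x,v)u=\int_V k(x,w,v)u(x,w)\,dw\quad\text{in }X\times V,
\qquad u|_{\Gamma_-}=g .
\end{equation}
Here $X\subset\R^n$, $n\ge2$, is open, bounded and convex, with $C^1$ boundary and outer unit normal $\nu$. We have set $V=\mathbb S^{n-1}$ and
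\[
\Gamma_\pm=\{(x,v)\in\partial X\times V:\ \pm v\cdot\nu(x)>0\}.
\]
The data are given by the albedo operator $A:g\mapsto u|_{\Gamma_+}$.

Classical stability estimates use the norm of $A_1-A_2$ between $L^1$ spaces. That norm is of order one as soon as a detector is slightly blurred or displaced. Bal and Jollivet \cite{BJ18} therefore compared measurements in the distance
\begin{equation}\label{eq:W}
W_{1,\kappa}(\mu_1,\mu_2)=\sup\big\{\la\mu_1-\mu_2,\phi\ra:\ \|\phi\|_\infty\le1,\ \Lip(\phi)\le\kappa\big\},
\qquad \kappa\ge1,
\end{equation}
and obtained H\"older stability. Their argument computes the kernel of each order of scattering and estimates iterated weakly singular integrals, order by order, until the kernels become bounded. Imperfect sources require in addition the H\"older regularity theory of such integrals.

Our objective is to prove their three theorems without these tools. We rely on three observations.
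\begin{enumerate}
\item[(i)] It is easier to propagate the test function backward than the source forward. The whole multiple scattering term is then the pairing of $u$, which is bounded in $L^1$, with one explicit function. That function is uniformly small, because most rays spend little time near a given plane.
\item[(ii)] A Lipschitz substitute for the sign of the single scattering term can be written in one line, using the distances to the sets where that term is positive and negative. No regularity of the exit time enters.
\item[(iii)] The backward equation commutes with a translation by $h$ up to an error $O(|h|)$. Its solvability in $L^\infty$ therefore gives the Lipschitz bound needed for imperfect sources.
\end{enumerate}

Section \ref{sec:main} states the results. Section \ref{sec:fwd} contains the forward theory, including (iii). The estimate behind (i) is stated in section \ref{sec:est} and proved in section \ref{sec:app}. The theorems are proved in section \ref{sec:proofs}, where (ii) is used. Theorem \ref{thm:exact} does not depend on section \ref{sec:lip}.

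The closest earlier work is \cite{BJ18}, which contains the only previous proof known to us. From it we keep the statements, the backward operators (used there for source errors), and the plan of testing at a scale $\eta$ that is optimized at the end. The separation of ballistic, single and multiple scattering goes back to Choulli and Stefanov \cite{CS}; see \cite{B09} for a review. Stability in the $L^1$ setting was obtained in \cite{W,BJ08,MST}, and the idea of testing against the sign of the single scattering term comes from this line of work. Tails of collision series are also estimated directly, without kernels, in \cite{Ch}. The gauge invariance was identified in \cite{ST}, and section \ref{sec:gauge} reproduces the argument of \cite{MST,BJ18}. Truncated distances are standard test functions for \eqref{eq:W}, and difference quotients are a classical tool of elliptic regularity \cite{N}. For the deterioration of stability in optically thick media, see \cite{LLU,B26}.

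\section{Setting and main results}
\label{sec:main}

Let $D$ be the diameter of $X$. Set $\tau_\pm(x,v)=\inf\{t>0: x\pm tv\notin X\}$ and $\tau=\tau_++\tau_-$. We equip $\Gamma_\pm$ with the measure $d\xi=|v\cdot\nu(x)|\,d\mu(x)\,dv$, where $d\mu$ is surface measure. Brackets denote integration against $d\xi$ on $\Gamma_\pm$ and against $dx\,dv$ on $X\times V$. Distances are Euclidean, and $\|\phi\|_{\Lip}=\|\phi\|_\infty\vee\Lip(\phi)$, where $a\vee b=\max(a,b)$.

Our first assumption is
\begin{equation}\tag{H1}\label{H1}
\sigma\ge0,\quad k\ge0,\quad \|\sigma\|_{\Lip(\bar X\times V)}\le L,\quad \|k\|_{\Lip(\bar X\times V^2)}\le L .
\end{equation}
We extend $\sigma$ to $\R^n\times V$ with the same bounds. The attenuation factor
\[
e(x,v,t)=\exp\Big(-\int_0^t\sigma(x+sv,v)\,ds\Big)
\]
is then Lipschitz on $\R^n\times V\times[0,D]$, with values in $[e^{-LD},1]$. For $(x,v)\in\Gamma_-$ and $0<t\le\tau_+(x,v)$, define
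\[
Jg(x+tv,v)=e(x,v,t)g(x,v),\qquad
Tf(x+tv,v)=\int_0^t e(x+sv,v,t-s)f(x+sv,v)\,ds .
\]
The value $t=\tau_+$ gives the traces on $\Gamma_+$. Let $Pf(x,v)=\int_Vk(x,w,v)f(x,w)\,dw$ and $K=TP$. Then \eqref{eq:transport} and the albedo operator take the form
\begin{equation}\label{eq:integral}
u=Jg+Ku,\qquad Ag=(Jg+TPu)|_{\Gamma_+}.
\end{equation}
Our second assumption is that the forward problem is well posed:
\begin{equation}\tag{H2}\label{H2}
I-K\text{ is invertible on }L^1(X\times V),\qquad \|(I-K)^{-1}\|\le\Lambda .
\end{equation}
Each of the subcriticality conditions of \cite{BJ18} implies \eqref{H2}; see Remark \ref{rem:sub}.

The quantities to be recovered involve the attenuation along chords and along broken rays:
\begin{align*}
E(x,v)&=e(x,v,\tau_+(x,v)),\\
\tilde E(x,w,v)&=e\big(x-\tau_-(x,w)w,\,w,\,\tau_-(x,w)\big)\,E(x,v).
\end{align*}
(In \cite{BJ18}, $E$ is written as a function of the two ends of the chord.) Consider two pairs $(\sigma_j,k_j)$, $j=1,2$, satisfying \eqref{H1} and \eqref{H2}. An index $j$ marks the associated objects. Fix $\kappa\ge1$ and put
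\[
\eb(\eps)=\Big(\frac\eps\kappa\Big)^{\frac{n-1}n}\vee\eps,\qquad
\es(\eps)=\begin{cases}
\big(\frac\eps\kappa\big)^{\frac12}\big(1+\sqrt{|\ln\frac\eps\kappa|}\,\big)\vee\eps,& n=3,\\[1mm]
\big(\frac\eps\kappa\big)^{\frac12}\vee\eps,& n\ge4,
\end{cases}
\]
with $\es(0)=0$. We begin with exact sources.

\begin{theorem}\label{thm:exact}
Assume that $W_{1,\kappa}(A_1g,A_2g)\le\eps$ whenever $\|g\|_{L^1(\Gamma_-,d\xi)}=1$. Then for every $(x_0,v_0)\in\Gamma_-$,
\begin{equation}\label{eq:stabb}
|E_1-E_2|(x_0,v_0)\le C\,\eb(\eps),
\end{equation}
and, if $n\ge3$,
\begin{equation}\label{eq:stabs}
\int_V\int_0^{\tau_+(x_0,v_0)}\big|\tilde E_1k_1-\tilde E_2k_2\big|(x_0+sv_0,v_0,v)\,ds\,dv\le C\,\es(\eps).
\end{equation}
The constant $C$ depends only on $n$, $D$, $L$ and $\Lambda$.
\end{theorem}

For approximate sources we also assume that
\begin{equation}\tag{H3}\label{H3}
\begin{array}{l}
\partial X\text{ is }C^2\text{ with positive definite second fundamental form,}\\
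\text{and }k(x,\cdot,\cdot)=0\text{ for }x\in\partial X .
\end{array}
\end{equation}

\begin{theorem}\label{thm:approx}
Let both pairs satisfy \eqref{H3} as well. Assume that for every $g$ with $\|g\|_{L^1(\Gamma_-,d\xi)}=1$ there are $g_1,g_2\in L^1(\Gamma_-,d\xi)$ with
\[
W_{1,\kappa}(g,g_j)\le\delta_j\quad(j=1,2),\qquad W_{1,\kappa}(A_1g_1,A_2g_2)\le\eps .
\]
Then \eqref{eq:stabb} and \eqref{eq:stabs} hold with $\eps+\delta$ in place of $\eps$, where $\delta=\delta_1+\delta_2$ and $C$ depends only on $X$, $L$ and $\Lambda$.
\end{theorem}

Following \cite{ST}, we call $(\tilde\sigma,\tilde k)$ gauge equivalent to $(\sigma,k)$ if
\[
\tilde\sigma=\sigma-v\cdot\nabla_x\ln\Phi,\qquad \tilde k(x,w,v)=\frac{\Phi(x,v)}{\Phi(x,w)}\,k(x,w,v)
\]
for some $\Phi>0$, equal to $1$ on $\Gamma_\pm$, such that $\ln\Phi$ and $v\cdot\nabla_x\ln\Phi$ are bounded.

\begin{theorem}\label{thm:gauge}
Under the hypotheses of Theorem \ref{thm:exact} (with $\delta=0$) or of Theorem \ref{thm:approx}, there is a pair $(\tilde\sigma_1,\tilde k_1)$, gauge equivalent to $(\sigma_1,k_1)$, such that
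\[
\|\tau(\tilde\sigma_1-\sigma_2)\|_\infty\le C\,\eb(\eps+\delta)
\]
and, if $n\ge3$,
\[
\|\tilde k_1-k_2\|_{L^1(X\times V^2)}\le C\,(\eb+\es)(\eps+\delta).
\]
\end{theorem}

These are Theorems 2.1--2.3 of \cite{BJ18}, with the same rates. There, the two media explain the same measurement of $\la A_jg_j,\phi\ra$ up to errors $\eps_j$, for every test function in \eqref{eq:W}. This is our hypothesis, with $\eps$ a bound for $|\eps_1|+|\eps_2|$. The results of \cite{BJ18} assume throughout that $k$ vanishes near $\partial X$. We need no such condition in Theorem \ref{thm:exact}, and only $k=0$ on $\partial X$ in Theorem \ref{thm:approx}.

Below, $C$ denotes constants with the dependence indicated in the theorems.

\section{Forward theory}
\label{sec:fwd}

\subsection{The $L^1$ framework}

For $(x,v)$ in $X\times V$ or in $\Gamma_-$, the exit state is
\[
\gamma(x,v)=(x+\tau_+(x,v)v,\,v).
\]
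By convexity the ray leaves $X$ transversally, so $\gamma(x,v)\in\Gamma_+$. By the implicit function theorem, $\tau_+$ is $C^1$ on $X\times V$ and on $\Gamma_-$.

For fixed $v$, the measure $|v\cdot\nu|\,d\mu$ on the incoming or the outgoing part of $\partial X$ projects to Lebesgue measure on the shadow of $X$ in $v^\perp$. Hence $\gamma:\Gamma_-\to\Gamma_+$ preserves $d\xi$, and
\begin{equation}\label{eq:santalo}
\int_{X\times V}f\,dx\,dv=\int_{\Gamma_-}\int_0^{\tau_+(x,v)}f(x+tv,v)\,dt\,d\xi(x,v).
\end{equation}
In particular $J$ and $T$ have norm at most $D$ in $L^1$, and the solution of \eqref{eq:integral} satisfies
\begin{equation}\label{eq:L1}
\|u\|_{L^1(X\times V)}\le\Lambda D\,\|g\|_{L^1(\Gamma_-,d\xi)} .
\end{equation}

\subsection{The backward operators}

For bounded functions $\phi$ on $\Gamma_+$ and $f$ on $X\times V$, set
\begin{gather*}
\tilde J\phi=E\cdot(\phi\circ\gamma),\qquad
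T^*f(x,v)=\int_0^{\tau_+(x,v)}e(x,v,t)f(x+tv,v)\,dt,\\
P^*f(x,w)=\int_Vk(x,w,v)f(x,v)\,dv,\qquad K^*=P^*T^* .
\end{gather*}
The functions $\tilde J\phi$ and $T^*f$ are defined both on $X\times V$ and on $\Gamma_-$. Formula \eqref{eq:santalo}, the invariance of $d\xi$ and Fubini's theorem show that $T^*$, $P^*$, $K^*$ are the adjoints of $T$, $P$, $K$. They also give, for $p\in L^1(X\times V)$,
\begin{equation}\label{eq:adj}
\la Jg|_{\Gamma_+},\phi\ra=\la g,\tilde J\phi\ra,\qquad
\la Tp|_{\Gamma_+},\phi\ra=\la p,\tilde J\phi\ra,\qquad
\la Jg,f\ra=\la g,T^*f\ra .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\phi$ be bounded and continuous on $\Gamma_+$, let $f=P^*\tilde J\phi$, and let $u$ solve \eqref{eq:integral}. Then
\begin{align}
\la Ag,\phi\ra&=\la g,\tilde J\phi\ra+\la u,f\ra\label{eq:dual1}\\
&=\la g,\tilde J\phi+T^*f\ra+\la u,K^*f\ra .\label{eq:dual2}
\end{align}
The functions $\tilde J\phi$ and $T^*f$ are continuous on $\Gamma_-$.
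\end{lemma}

\begin{proof}
Identity \eqref{eq:dual1} follows from \eqref{eq:integral} and \eqref{eq:adj} with $p=Pu$. Inserting $u=Jg+Ku$ gives \eqref{eq:dual2}. Continuity follows from that of $\tau_+$ by dominated convergence.
\end{proof}

\begin{remark}\label{rem:sub}\rm
In \cite{BJ18}, $I-K$ is assumed invertible on $L^1(X\times V,\tau^{-1}dx\,dv)$. This space embeds in $L^1$, and by \eqref{eq:santalo} $K$ maps $L^1$ boundedly into it. So $I+(I-K)^{-1}K$ inverts $I-K$ on $L^1$, which is \eqref{H2}.

The two explicit conditions in \cite{BJ18} are $\sigma_p\le\sigma$ and $\|\tau\sigma_p\|_\infty<1$, where $\sigma_p=P^*1$. The norm of $PT$ on $L^1$ is $\|T^*\sigma_p\|_\infty$. This is at most $1-e^{-LD}$ in the first case and at most $\|\tau\sigma_p\|_\infty$ in the second. In both cases $\sum_mK^m$ converges, since $K^m=T(PT)^{m-1}P$.
\end{remark}

\subsection{Lipschitz bounds for the backward problem}
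\label{sec:lip}

The following result is used only for approximate sources.

\begin{proposition}\label{prop:lip}
Assume \eqref{H1}--\eqref{H3}. For every Lipschitz function $\phi$ on $\Gamma_+$ there is a function $A^*\phi$ on $\Gamma_-$ such that $\la Ag,\phi\ra=\la g,A^*\phi\ra$ for all $g$, and
\[
\|A^*\phi\|_\infty\le C\|\phi\|_\infty,\qquad \|A^*\phi\|_{\Lip}\le C\|\phi\|_{\Lip}.
\]
\end{proposition}

\begin{proof}
Put $f=P^*\tilde J\phi$ and $q=(I-K^*)^{-1}f$. By \eqref{H2} and duality, $\|q\|_\infty\le\Lambda\|f\|_\infty\le C\|\phi\|_\infty$. Since $\la u,f\ra=\la Jg,q\ra=\la g,T^*q\ra$, identity \eqref{eq:dual1} shows that we may take
\[
A^*\phi=(\tilde J\phi+T^*q)|_{\Gamma_-}.
\]
This gives the first bound. For the second, we normalize $\|\phi\|_{\Lip}=1$ and extend $k$, $f$, $q$ by zero for $x\notin X$. By \eqref{H3}, $k$ remains Lipschitz.

\smallskip
\emph{Step 1: $f$ and $\tilde J\phi|_{\Gamma_-}$ are Lipschitz.} This is a classical computation. When $(x,v)$ moves along a curve in $X\times V$ or in $\Gamma_-$, the point $y=x+\tau_+v$ stays on $\partial X$. Thus $\dot y\cdot\nu(y)=0$, that is,
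\begin{equation}\label{eq:dtau}
\dot\tau_+\;v\cdot\nu(y)=-(\dot x+\tau_+\dot v)\cdot\nu(y).
\end{equation}

Let $x\in X$ and $d=\dist(x,\partial X)$. Convexity gives $D\,v\cdot\nu(y)\ge(y-x)\cdot\nu(y)\ge d$. By \eqref{eq:dtau}, the local Lipschitz constants of $\tau_+$ and of $\tilde J\phi$ are at most $C/d$, whereas $k\le Ld$. So $k(x,w,v)\tilde J\phi(x,v)$ has a bounded gradient in $(x,w)$ and tends to $0$ as $x\to\partial X$. Integrating in $v$, we get $\|f\|_{\Lip(\R^n\times V)}\le C$.

Next, by \eqref{H3} and compactness, there is $c>0$ such that
\[
(y-x)\cdot\nu(y)\ge c|x-y|^2,\qquad c\,|\nu(x)-\nu(y)|\le|x-y|\qquad(x,y\in\partial X).
\]
On $\Gamma_-$ this yields $v\cdot\nu(y)\ge c\tau_+$, and also $|\dot x\cdot\nu(y)|\le\tau_+|\dot x|/c$ because $\dot x\cdot\nu(x)=0$. By \eqref{eq:dtau}, the gradient of $\tau_+$ on $\Gamma_-$ is bounded. Exchanging $x$ and $y$ gives $c\tau_+\le|v\cdot\nu(x)|$, so $\tau_+$ extends continuously by $0$ to the compact connected manifold $\partial X\times V$. It is therefore Lipschitz there, and $\|\tilde J\phi\|_{\Lip(\Gamma_-)}\le C$.

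\smallskip
\emph{Step 2: $q$ is Lipschitz.} For $p\in L^\infty(\R^n\times V)$ let
\[
\mathcal Kp(x,w)=\int_V\int_0^DG(x,w,v,t)\,p(x+tv,v)\,dt\,dv,\qquad G=k(x,w,v)\,e(x,v,t).
\]
The function $G$ is Lipschitz and vanishes for $x\notin X$. If $p$ vanishes for $x\notin X$, then $\mathcal Kp=K^*p$ on $X\times V$, by convexity. Hence $q=f+\mathcal Kq$ on all of $\R^n\times V$.

Fix $h\in\R^n$ and set $p(x,w)=q(x+h,w)-q(x,w)$. Then $p-\mathcal Kp=r$, where
\begin{multline*}
r(x,w)=f(x+h,w)-f(x,w)\\
+\int_V\int_0^D\big[G(x+h,w,v,t)-G(x,w,v,t)\big]\,q(x+h+tv,v)\,dt\,dv
\end{multline*}
satisfies $\|r\|_\infty\le C|h|$. For $x\notin X$ we have $p=r$. On $X\times V$ we therefore have
\[
(I-K^*)(p|_{X\times V})=r+\mathcal K(\mathbf 1_{x\notin X}\,r),
\]
and \eqref{H2} gives $\|p\|_\infty\le C|h|$. Thus $\|\nabla_xq\|_\infty\le C$. Also $\|\nabla_wq\|_\infty\le C$, because in $q=f+\mathcal Kq$ the variable $w$ occurs only in $f$ and $G$. After modification on a null set, $q$ is Lipschitz on $\R^n\times V$ with $\|q\|_{\Lip}\le C$, and it still vanishes for $x\notin X$.

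\smallskip
On $\Gamma_-$ we now have $T^*q(x,v)=\int_0^De(x,v,t)\,q(x+tv,v)\,dt$, which has Lipschitz norm at most $C$. Together with Step 1, this proves the proposition.
\end{proof}

\section{Estimates on scattering contributions}
\label{sec:est}

By \eqref{eq:L1} and Lemma \ref{lem:dual}, scattering of all orders is controlled by $\|f\|_\infty$, and multiple scattering by $\|K^*f\|_\infty$. This section states the bounds on these two norms. Their proofs are in section \ref{sec:app}.

Fix $(x_0,v_0)\in\Gamma_-$. For $0<s<\tau_+(x_0,v_0)$ and $v\in V$, write
\[
x_s=x_0+sv_0,\qquad \zeta(s,v)=\gamma(x_s,v).
\]
The range $\Sigma\subset\Gamma_+$ of $\zeta$ consists of the exit states of particles that enter at $(x_0,v_0)$ and scatter once.

We need one geometric fact. Let $(x,v),(x',v')\in X\times V$ have exit times $t,t'$. Since $x-x'+(t-t')v=(x+tv)-(x'+t'v')+t'(v'-v)$,
\begin{equation}\label{eq:geom}
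|x-x'+(t-t')v|\le(1+D)\,|\gamma(x,v)-\gamma(x',v')| .
\end{equation}
We also need two integrals on the sphere. For $0<\eta\le1$, put
\[
\omega(\eta)=\eta(1+|\ln\eta|)\quad\text{if }n=3,\qquad\omega(\eta)=\eta\quad\text{if }n\ge4 .
\]

\begin{lemma}\label{lem:sphere}
Let $\Pi$ be an orthogonal projection in $\R^n$. If its rank is at least $2$, then $\int_V|\Pi\theta|^{-1}d\theta\le C$. If $n=3$ and its rank is $1$, then $\int_V\min(1,\eta/|\Pi\theta|)\,d\theta=4\pi\omega(\eta)$ for $0<\eta\le1$.
\end{lemma}

\begin{proposition}\label{prop:scat}
Let $0<\eta\le1$, let $\phi$ be continuous on $\Gamma_+$ with $|\phi|\le1$, and let $f=P^*\tilde J\phi$.
\begin{enumerate}
\item[\rm(a)] If $\phi(x,v)=0$ whenever $|v-v_0|\ge\eta$, then $\|f\|_\infty\le C\eta^{n-1}$.
\item[\rm(b)] If $n\ge3$ and $\phi$ vanishes at all points at distance at least $\eta$ from $\Sigma$, then $\|K^*f\|_\infty\le C\omega(\eta)$.
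\end{enumerate}
\end{proposition}

\section{Proof of Theorems \ref{thm:exact}, \ref{thm:approx} and \ref{thm:gauge}}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $0<\eta\le1/\kappa$, and let $\phi$ satisfy $|\phi|\le1$ and $\Lip(\phi)\le2/\eta$. Then $\pm\kappa\eta\phi/2$ is a test function in \eqref{eq:W}, so
\[
|\la(A_1-A_2)g,\phi\ra|\le\frac{2\eps}{\kappa\eta}\qquad\text{whenever }\|g\|_{L^1}=1 .
\]
Insert \eqref{eq:dual1} or \eqref{eq:dual2} with $f_j=P_j^*\tilde J_j\phi$, bound the terms containing the solutions by \eqref{eq:L1}, and take the supremum over $g$. This gives the following inequalities almost everywhere on $\Gamma_-$, hence everywhere, since the left-hand sides are continuous:
\begin{align}
|\tilde J_1\phi-\tilde J_2\phi|&\le\frac{2\eps}{\kappa\eta}+C\max_j\|f_j\|_\infty,\label{eq:main1}\\
|\tilde J_1\phi-\tilde J_2\phi+T_1^*f_1-T_2^*f_2|&\le\frac{2\eps}{\kappa\eta}+C\max_j\|K_j^*f_j\|_\infty.\label{eq:main2}
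\end{align}
We evaluate them at $(x_0,v_0)$ for two choices of $\phi$.

\medskip
\emph{The ballistic term.} Take $\phi(x,v)=(1-|v-v_0|/\eta)_+$. Then \eqref{eq:main1} and Proposition \ref{prop:scat}(a) give
\begin{equation}\label{eq:etab}
|E_1-E_2|(x_0,v_0)\le\frac{2\eps}{\kappa\eta}+C\eta^{n-1}.
\end{equation}

\medskip
\emph{The single scattering term.} Let $n\ge3$ and $F(s,v)=(\tilde E_1k_1-\tilde E_2k_2)(x_s,v_0,v)$. By the definitions of $T^*$, $P^*$ and $\tilde J$,
\begin{equation}\label{eq:single}
(T_1^*f_1-T_2^*f_2)(x_0,v_0)=\iint F\cdot(\phi\circ\zeta)\,ds\,dv ,
\end{equation}
where the integral is over $(0,\tau_+(x_0,v_0))\times V$. Let $d_\pm$ be the distance to the set $\zeta(\{\pm F>0\})$, with $d_\pm=\infty$ if that set is empty, and take
\[
\phi=(1-d_+/\eta)_+-(1-d_-/\eta)_+ .
\]
Then $|\phi|\le1$, $\Lip(\phi)\le2/\eta$, and $\phi$ vanishes at distance at least $\eta$ from $\Sigma$. Let $\Pi_0$ be the orthogonal projection onto $v_0^\perp$. We claim that for $v\ne\pm v_0$,
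\begin{equation}\label{eq:sign}
|F(s,v)|\le F(s,v)\,\phi(\zeta(s,v))+\frac{C\eta}{|\Pi_0v|}.
\end{equation}

By symmetry we may assume $F(s,v)>0$. At the point $\zeta(s,v)$ we then have $d_+=0$, so $\phi\ge0$ there. If $d_-\ge\eta$ at that point, then $\phi=1$ and \eqref{eq:sign} is clear. Otherwise there is $(s',v')$ with $F(s',v')<0$ and $|\zeta(s,v)-\zeta(s',v')|<\eta$. Let $t=\tau_+(x_s,v)$ and $t'=\tau_+(x_{s'},v')$. By \eqref{eq:geom},
\[
|(s-s')v_0+(t-t')v|\le(1+D)\eta .
\]
Projecting onto $v^\perp$ and onto $v_0^\perp$ shows that $|s-s'|$ and $|t-t'|$ are at most $(1+D)\eta/|\Pi_0v|$. Now
\[
(\tilde E_jk_j)(x_s,v_0,v)=e_j(x_0,v_0,s)\,k_j(x_s,v_0,v)\,e_j(x_s,v,t),
\]
and the right-hand side is Lipschitz in the independent variables $(s,v,t)$. Hence
\[
F(s,v)\le F(s,v)-F(s',v')\le C\big(|s-s'|+|v-v'|+|t-t'|\big)\le\frac{C\eta}{|\Pi_0v|},
\]
which proves \eqref{eq:sign}.

As $\Pi_0$ has rank $n-1\ge2$, the last term in \eqref{eq:sign} has integral at most $C\eta$ by Lemma \ref{lem:sphere}. We bound \eqref{eq:single} by \eqref{eq:main2} and Proposition \ref{prop:scat}(b), using \eqref{eq:etab} for the term $|\tilde J_1\phi-\tilde J_2\phi|\le|E_1-E_2|$. Since $\eta^{n-1}\le\eta\le\omega(\eta)$, we obtain
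\begin{equation}\label{eq:etas}
\iint|F|\,ds\,dv\le\frac{4\eps}{\kappa\eta}+C\omega(\eta).
\end{equation}

\medskip
\emph{Choice of $\eta$.} If $\eps=0$, let $\eta\to0$. Otherwise put $\rho=\eps/\kappa$ and $\eta=\min(1/\kappa,\eta_*)$, so that $\eps/(\kappa\eta)=\eps\vee(\rho/\eta_*)$. The choice $\eta_*=\rho^{1/n}$ in \eqref{eq:etab} gives \eqref{eq:stabb}. For $n\ge4$, the choice $\eta_*=\rho^{1/2}$ in \eqref{eq:etas} gives \eqref{eq:stabs}.

For $n=3$, take $\eta_*=(\rho/\lambda)^{1/2}$ with $\lambda=1+|\ln\rho|$, so that $\rho/\eta_*=(\rho\lambda)^{1/2}$. The function $\omega$ increases on $(0,1]$. If $\rho\le1$, then $\eta_*\le1$ and $|\ln\eta_*|\le|\ln\rho|$, so $\omega(\eta)\le\eta_*\lambda=(\rho\lambda)^{1/2}$. If $\rho>1$, then $\omega(\eta)\le1\le(\rho\lambda)^{1/2}$. As $\lambda^{1/2}\le1+\sqrt{|\ln\rho|}$, estimate \eqref{eq:stabs} follows. \qed

\subsection{Proof of Theorem \ref{thm:approx}}

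Let $\|\phi\|_\infty\le1$ and $\Lip(\phi)\le\kappa$. Since $\kappa\ge1$, Proposition \ref{prop:lip} gives $\|A_j^*\phi\|_\infty\le C$ and $\Lip(A_j^*\phi)\le C\kappa$. Thus, for $\|g\|_{L^1}=1$,
\[
|\la(A_1-A_2)g,\phi\ra|\le|\la A_1g_1-A_2g_2,\phi\ra|+\sum_{j=1}^2|\la g-g_j,A_j^*\phi\ra|\le\eps+C\delta .
\]
So Theorem \ref{thm:exact} applies with $C(\eps+\delta)$ in place of $\eps$. Multiplying the argument of $\eb$ or $\es$ by a fixed constant changes its value by a bounded factor. \qed

\subsection{Proof of Theorem \ref{thm:gauge}}
\label{sec:gauge}

Let $b_\pm(x,v)=\int_0^{\tau_\pm(x,v)}(\sigma_1-\sigma_2)(x\pm sv,v)\,ds$ and $b=b_++b_-$. The function $b$ is constant along each chord, and equals $\ln(E_2/E_1)$ at its entry point. Since $E_j\ge e^{-LD}$, the preceding theorems give $\|b\|_\infty\le C\eb(\eps+\delta)$. Define $\Phi$ by
\[
\ln\Phi=b_--\frac{\tau_-}{\tau}\,b=-b_++\frac{\tau_+}{\tau}\,b .
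\]
This function is bounded and vanishes on $\Gamma_\pm$, and $v\cdot\nabla_x\ln\Phi=\sigma_1-\sigma_2-b/\tau$ is bounded. The corresponding pair $(\tilde\sigma_1,\tilde k_1)$ satisfies $\tau(\tilde\sigma_1-\sigma_2)=b$, which is the first estimate.

Using the second expression for $\ln\Phi(x,v)$ and the first for $\ln\Phi(x,w)$, we find
\[
\frac{\Phi(x,v)}{\Phi(x,w)}=\frac{\tilde E_1}{\tilde E_2}(x,w,v)\,e^{\beta},\qquad
\beta=\Big(\frac{\tau_+b}\tau\Big)(x,v)+\Big(\frac{\tau_-b}\tau\Big)(x,w).
\]
Therefore
\[
\tilde E_2(\tilde k_1-k_2)=(\tilde E_1k_1-\tilde E_2k_2)+(e^\beta-1)\tilde E_1k_1 .
\]
Here $\tilde E_2\ge e^{-2LD}$, and $|e^\beta-1|\le C\|b\|_\infty$ because $|\beta|\le2\|b\|_\infty\le 4LD$. Integrating by means of \eqref{eq:santalo} and using the single scattering estimate on each chord gives the second estimate. \qed

\section{Proof of Lemma \ref{lem:sphere} and Proposition \ref{prop:scat}}
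\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
In polar coordinates, $\int_V|\Pi\theta|^{-1}d\theta=(n-1)\int_{|x|<1}|\Pi x|^{-1}dx$. This is finite when the rank is at least $2$, since $|y|^{-1}$ is then locally integrable on the range of $\Pi$. For $n=3$ and rank $1$, the integral in the statement equals $2\pi\int_{-1}^1\min(1,\eta/|z|)\,dz=4\pi\eta(1+|\ln\eta|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scat}]
Since $e\le1$ and $k\le L$, we have $|f(x,w)|\le L\int_V|\phi(\gamma(x,v))|\,dv$. In case (a) the integrand is supported in the cap $|v-v_0|\le\eta$, which has measure at most $C\eta^{n-1}$.

In case (b), the same bounds and Fubini's theorem give
\[
|K^*f(x,w)|\le L^2\int_V\int_V\int_0^{\tau_+(x,\theta)}\big|\phi(\gamma(x+t\theta,v))\big|\,dt\,d\theta\,dv .
\]
Fix $v\ne\pm v_0$, and let $\Pi_v$ be the orthogonal projection onto $\operatorname{span}(v_0,v)^\perp$, which has rank $n-2$. If the integrand is nonzero, then $\gamma(x+t\theta,v)$ is within $\eta$ of some point $\gamma(x_{s'},v')$. Applying $\Pi_v$ to the vector on the left of \eqref{eq:geom}, we get
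\[
|\Pi_v(x-x_0)+t\,\Pi_v\theta|\le(1+D)\eta .
\]
That is, $x+t\theta$ lies near the plane $x_0+\operatorname{span}(v_0,v)$. This confines $t$ to an interval of length at most $2(1+D)\eta/|\Pi_v\theta|$. As also $0<t<D$, Lemma \ref{lem:sphere} gives
\[
|K^*f(x,w)|\le C\int_V\int_V\min\Big(1,\frac{\eta}{|\Pi_v\theta|}\Big)d\theta\,dv\le C\omega(\eta).\qedhere
\]
\end{proof}

\end{document}
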